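\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Ribbon concordances, one frame at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Levine--Zemke theorem, that ribbon concordances are split injective on Khovanov homology, by a short induction along a movie. The proof does not use the isotopy invariance of cobordism maps.
\end{abstract}

\maketitle

Let $L_0$ and $L_1$ be oriented $n$-component links. A \emph{concordance} from $L_0$ to $L_1$ is a smooth oriented cobordism $C \subset \R^3 \times [0,1]$ made of $n$ annuli, each running from a component of $L_0 \times \{0\}$ to a component of $L_1 \times \{1\}$.\footnote{This covers concordances in $S^3 \times [0,1]$, since such a surface misses $\{z\} \times [0,1]$ for almost every $z \in S^3$.} It is \emph{ribbon} if its height function is Morse and has no critical points of index $2$. Reflecting the interval turns $C$ into a concordance $\bar C$ from $L_1$ to $L_0$.

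A generic cobordism is presented by a \emph{movie}: a sequence of link diagrams, each obtained from the one before by a planar isotopy, Reidemeister move, birth, saddle, or death. For a ribbon concordance there are no deaths. Khovanov \cite{Kh00} assigned a chain map to each step, and $\CKh(C)$ is the composite of these maps. The same movie played backward gives $\CKh(\bar C)$. The induced maps $\Kh(C)$ and $\Kh(\bar C)$ on homology are independent of the movie up to sign \cite{Jac04, Kh06, BN05}, but we will not need this, because our argument applies to every movie without deaths.

Following Zemke's theorem for knot Floer homology \cite{Zem19}, Levine and Zemke \cite[Theorem 1]{LZ19} proved the result below, which we state at the chain level. The purpose of this note is to give it a simpler proof.

\begin{theorem} \label{thm: main}
For any ribbon concordance $C$ from $L_0$ to $L_1$, the composite $\CKh(\bar C) \circ \CKh(C)$ is chain homotopic to $\pm\id$. Hence, with coefficients in any ring,
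\[
\Kh(C) \co \Kh(L_0) \to \Kh(L_1)
\]
is injective, $\pm\Kh(\bar C)$ is a left inverse, and $\Kh^{i,j}(L_0)$ is a direct summand of $\Kh^{i,j}(L_1)$ for all $i$ and $j$.
\end{theorem}

The proof in \cite{LZ19} is four-dimensional. It starts from Zemke's description of $\bar C \circ C$ as a product cobordism with unknotted spheres tubed on, uses isotopy invariance to bring the tubes and spheres into standard position, and then applies Bar-Natan's relations for dotted cobordisms. The extensions in \cite{C+20, LLS21, San26} follow this plan. Kang's proof \cite{Kan22} isotopes $\bar C \circ C$ into a different form and inducts on the intersections of bands with disks. Gujral and Levine \cite{GL22} prove a more general theorem by way of Batson--Seed homology. All of these rely on isotopy invariance.

Here no surface is isotoped or put in a normal form. We cancel the steps of $C$ against those of $\bar C$, working outward from the middle, and record what is left over as a set of dots on the current diagram. The only computation is that a saddle followed by its reverse is a sum of two dots.

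That identity is well known, and so is the fact that dots slide along a link up to sign, which goes back to Hedden and Ni \cite{HN13}. The closest earlier work is that of Sarkar \cite{Sar20}, who applied both facts to a ribbon concordance in normal form in order to bound ribbon distance. Migdail and Wehrli \cite{MW26} also use dots to evaluate $\bar C \circ C$, in odd Khovanov homology; they use functoriality, and they appeal to \cite{LZ19} to see that the answer is nonzero. The idea of composing $C$ with $\bar C$ is taken from \cite{Zem19, LZ19}. Our contribution is the induction in Proposition \ref{prop: induction}, which replaces the four-dimensional topology.

\subsection*{Applications}

The obstructions to ribbon concordance in \cite{LZ19} use only the last clause of Theorem \ref{thm: main}. They can therefore be obtained without the functoriality theorem. For example:

\begin{corollary}[Levine--Zemke]
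If there is a ribbon concordance from $L_0$ to $L_1$, then $\Kh(L_1)$ is nonzero in every bigrading in which $\Kh(L_0)$ is. If there are ribbon concordances in both directions, then $\Kh(L_0;\Z) \cong \Kh(L_1;\Z)$ as bigraded groups.
\end{corollary}

The second statement holds because two finitely generated abelian groups, each a summand of the other, are isomorphic.

\subsection*{Proof of the main theorem}

We work over $\Z$ and write $\simeq$ for chain homotopy. We begin by recalling the construction of the maps \cite{Kh00, BN05}, which is all that we assume. The complex $\CKh(D)$ is obtained from the cube of resolutions of a diagram $D$ by applying the TQFT of the Frobenius algebra $A = \Z[x]/(x^2)$, with multiplication $m$ and
\[
\Delta(1) = x \otimes 1 + 1 \otimes x, \qquad \Delta(x) = x \otimes x, \qquad \epsilon(1) = 0, \qquad \epsilon(x) = 1.
\]
Let $f$ be the map of one step of a movie, and $\bar f$ the map of the reversed step. For a birth, $f(a) = a \otimes 1$ and $\bar f = \id \otimes \epsilon$. For a saddle, $f$ and $\bar f$ act on each resolution by $m$ or $\Delta$. For a planar isotopy they are the evident isomorphisms. For a Reidemeister move they are the homotopy equivalences from the proof of invariance, so $\bar f f \simeq \pm\id$, and they are linear combinations of maps of cobordisms that are products outside the disk where the move takes place \cite[\S4.3]{BN05}.

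For a point $p \in D$ other than a crossing, the \emph{dot} $x_p \co \CKh(D) \to \CKh(D)$ multiplies by $x$ on the circle through $p$ in each resolution. It commutes with the map of any cobordism that is a product near $p$. So $x_p$ is a chain map, and it commutes with any saddle or Reidemeister map whose disk does not contain $p$. Dots commute with each other, and for a finite set $P$ of such points we put $x_P = \prod_{p \in P} x_p$.

The next proposition is standard; see \cite[\S4]{Sar20} and \cite{HN13, BLS17}. For completeness we include the proof, in which the homotopy is that of Hedden and Ni.

\begin{proposition} \label{prop: dots}
Let $p$ and $q$ be points of a diagram $D$.
\begin{enumerate}
\item \label{item: saddle} If $s$ is the map of a saddle that joins the edge through $p$ to the edge through $q$, then $\bar s s = x_p + x_q$.
\item \label{item: slide} If $p$ and $q$ lie on the same component of the link, then $x_p \simeq \pm x_q$.
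\end{enumerate}
\end{proposition}

\begin{proof}
In each resolution, $p$ and $q$ lie either on two circles or on one. Accordingly, \eqref{item: saddle} is one of the identities
\[
\Delta m(a \otimes b) = xa \otimes b + a \otimes xb, \qquad m\Delta(a) = 2xa,
\]
which are immediate for $a, b \in \{1,x\}$.

Points on the same edge have the same dot, so for \eqref{item: slide} we may assume that $p$ and $q$ are on opposite sides of a crossing. Then $\CKh(D)$ is the cone of the saddle map $s$ between the two smoothings of that crossing, with differential $d(a,b) = (da, sa - db)$. Put $h(a,b) = (\bar s b, 0)$. In both smoothings $p$ and $q$ lie on different local arcs, so \eqref{item: saddle} gives
\[
(dh + hd)(a,b) = (\bar s s a, s \bar s b) = (x_p + x_q)(a,b). \qedhere
\]
\end{proof}

Now fix a movie $D_0, \dots, D_N$ for the ribbon concordance $C$, with maps $f_k \co \CKh(D_{k-1}) \to \CKh(D_k)$. Since $\chi(C) = 0$, it has as many saddles as births. The number of link components starts and ends at $n$, rises by one at a birth, and falls by at most one at a saddle. Therefore every saddle merges two different components.

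Call the components of $D_0$ \emph{old}, and call a component created by a birth \emph{new}. Components keep these labels as the movie runs, and the result of a merge is old if either of the merging components is old. Each annulus of $C$ starts with a single old component, and components on different annuli never merge. So every frame has exactly one old component on each annulus. It follows that \emph{every saddle involves a new component}, and that \emph{$D_N$ has no new components}.

For a finite set $P$ of points of $D_k$, away from the crossings, define
\[
\Phi_k(P) = \bar f_1 \cdots \bar f_k \, x_P \, f_k \cdots f_1 \co \CKh(D_0) \to \CKh(D_0).
\]

\begin{proposition} \label{prop: induction}
Let $0 \le k \le N$.
\begin{enumerate}
\item[(a)] If some new component of $D_k$ contains no point of $P$, then $\Phi_k(P) \simeq 0$.
\item[(b)] If $P$ consists of one point on each new component of $D_k$, then $\Phi_k(P) \simeq \pm\id$.
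\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $k$. There are no new components in $D_0$, so for $k=0$ statement (a) is vacuous and (b) says that $x_\varnothing = \id$. Let $k > 0$, and suppose that $P$ satisfies one of the two hypotheses. By Proposition \ref{prop: dots}\eqref{item: slide}, we are free to slide the points of $P$ along their components. We compute the middle factor $\bar f_k x_P f_k$ of $\Phi_k(P)$ according to the type of the $k$th step. For a planar isotopy we simply carry $P$ along, which leaves three cases.

\emph{Reidemeister move.} Slide $P$ out of the disk of the move. Then $\bar f_k x_P f_k = \bar f_k f_k x_P \simeq \pm x_P$. So $\Phi_k(P) \simeq \pm\Phi_{k-1}(P)$, and $P$ satisfies the same hypothesis in $D_{k-1}$.

\emph{Birth.} Suppose $r$ points of $P$ lie on the newborn circle, and let $P'$ be the set of remaining points. Then $\Phi_k(P) = \epsilon(x^r) \, \Phi_{k-1}(P')$. If $r = 1$, this is $\Phi_{k-1}(P')$, and $P'$ satisfies the same hypothesis as $P$. If $r \ne 1$, it is zero, and we cannot be in case (b).

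\emph{Saddle.} Let the saddle join $p \in K$ to $q \in K'$, where $K$ and $K'$ are distinct components of $D_{k-1}$ and $K'$ is new. The merged component then has the same label as $K$. Slide all points of $P$ on the merged component to the part that comes from $K$, away from the saddle. Then $P$ is also a subset of $D_{k-1}$, and it misses $K'$. By Proposition \ref{prop: dots}\eqref{item: saddle}, $\bar f_k x_P f_k = \bar f_k f_k x_P = (x_p + x_q) x_P$, so
\[
\Phi_k(P) = \Phi_{k-1}(P \cup \{p\}) + \Phi_{k-1}(P \cup \{q\}).
\]
The first term is null-homotopic by (a), since $P \cup \{p\}$ still misses $K'$. The set $P \cup \{q\}$ has exactly one point on $K'$, and on every other component it has as many points as $P$ has on the corresponding component of $D_k$. It thus satisfies the same hypothesis as $P$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
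Since $D_N$ has no new components, Proposition \ref{prop: induction}(b) applies to $P = \varnothing$ and gives
\[
\CKh(\bar C) \circ \CKh(C) = \Phi_N(\varnothing) \simeq \pm\id.
\]
This homotopy persists after tensoring with any ring, so $\pm\Kh(\bar C)$ is a left inverse of $\Kh(C)$ with any coefficients. Finally, births and deaths have bidegree $(0,1)$, saddles have bidegree $(0,-1)$, and the other steps have bidegree $(0,0)$. As there are equally many births and saddles, $\Kh(C)$ and $\Kh(\bar C)$ preserve the bigrading, and the splitting holds in each bidegree.
\end{proof}

\end{document}
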